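\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cE}{\mathcal E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GR}{\Gamma^{\rightarrow}}
\newcommand{\GL}{\Gamma^{\leftarrow}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newenvironment{stat}[1]{{\bf #1.}\ \em}{\par}

\begin{document}
\title[Branching laws and positive character formulas]{Branching laws and positive character formulas for classical Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the composition factors of the restriction of a simple finite-dimensional module with arbitrary integral highest weight from $\osp(M|2n)$ to $\osp(M-1|2n)$, from $\fgl(m|n)$ to $\fgl(m-1|n)$, from $\fq(n)$ to $\fq(n-1)$ and from $\fp(n)$ to $\fp(n-1)$. The rules count planar moves on arc diagrams and involve no subtraction. For the first two pairs every non-zero multiplicity is a power of $2$, and the socle of the restriction is multiplicity free and explicitly described. We deduce positive formulas of Gelfand--Tsetlin type for the characters and dimensions of the simple modules over $\osp(M|2n)$, $\fq(n)$ and $\fp(n)$, in any degree of atypicality.
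\end{abstract}

\subjclass[2020]{17B10, 17B20, 05E10}
\keywords{Branching law, character formula, Gelfand--Tsetlin pattern, multiplicity one, arc diagram}
\maketitle

\section{Introduction}
Let $\fg$ be one of the complex Lie superalgebras $\fgl(m|n)$, $\osp(M|2n)$, $\fq(n)$, $\fp(n)$, and let $L$ be a simple finite-dimensional $\fg$-module.

\subsection{Earlier character formulas and branching laws}
An irreducible character of a classical Lie algebra has two standard descriptions. Weyl's formula is an alternating sum. The Gelfand--Tsetlin formula is a sum of monomials, obtained by iterating a branching law.

The first description has been extended to all four super series. See \cite{Se,B1,SZ} for $\fgl(m|n)$, \cite{GS1} for $\osp(M|2n)$, \cite{PS,B2,CK,S2} for $\fq(n)$ and \cite{BDEA,HK} for $\fp(n)$. M.~Gorelik and Th.~Heidersdorf \cite{GH} treat the $\fgl$- and $\osp$-cases uniformly by finite sums of Euler characters and derive formulas for dimensions. All these formulas involve cancellations. They do not show, for example, that a weight multiplicity is non-negative.

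The second description has been developed for special families. These include the covariant tensor modules \cite{BR,S1,SV}, the essentially typical $\fgl(m|n)$-modules (T.~Palev, see \cite{FSZ}) and the unitary $\fgl(m|n)$-modules \cite{GZ}. In general the restriction of a simple module is neither semisimple nor multiplicity free. To our knowledge, no subtraction-free branching law or character formula valid for all integral highest weights was available for $\osp(M|2n)$, $\fq(n)$ or $\fp(n)$.

\subsection{The branching law}
Let $(\fg,\fg')$ be one of the pairs
\begin{equation}\label{pairs}
(\osp(M|2n),\osp(M-1|2n)),\qquad (\fgl(m|n),\fgl(m-1|n)).
\end{equation}
The highest weight of $L$ determines a set $D(L)$ of one or two arc diagrams. We introduce an operator $T$ which passes once along an arc diagram and performs local moves. The coefficient $[Tc':c]$ of a diagram $c$ in $Tc'$ is $0$ or $2^{\ell}$, where $\ell$ is the number of loops closed on the way. The transposed operator $T^t$ passes in the opposite direction.

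\smallskip
\begin{stat}{Theorem A}
For a simple $\fg$-module $L$ and a simple $\fg'$-module $L'$ one has
$$[\Res L:L']=\sum_{c\in D(L),\ c'\in D(L')}[Tc':c].$$
This number is zero or a power of $2$.
\end{stat}

\smallskip
The classical multiplicity one theorem survives for the socle.

\smallskip
\begin{stat}{Theorem B}
One has $\dim\Hom_{\fg'}(L',L)=\dim\Hom_{\fg'}(L,L')\leq 1$. These spaces are non-zero if and only if $[\Res L:L']\neq0$ and $[T^tc:c']\neq 0$ for some $c\in D(L)$, $c'\in D(L')$.
\end{stat}

\smallskip
The analogues of Theorem A for $\fq(n)$ and $\fp(n)$ are Theorems \ref{thmq} and \ref{thmp}.

\subsection{Positive character formulas}
A chain of diagrams related by $T$ plays the role of a Gelfand--Tsetlin pattern. For $\osp(M|2n)$ the chain ends at a simple $\mathfrak{sp}(2n)$-module $L_0$, whose character is a sum over symplectic tableaux \cite{Ki}.

\smallskip
\begin{stat}{Theorem C}
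For a simple $\osp(M|2n)$-module $L$ one has
$$\ch L=\sum_{P}2^{\ell(P)}\,x^{w(P)}\ch L_0(P).$$
Here $P$ runs over the finite set of patterns defined in \ref{pattern}, $\ell(P)$ is the number of loops, and $w(P)$ is given by \eqref{weight}.
\end{stat}

\smallskip
The corresponding formulas for $\fq(n)$ and $\fp(n)$ are \eqref{chq} and \eqref{chp}. Setting all variables equal to $1$ gives positive dimension formulas. We do not treat the exceptional superalgebras, and we prove Theorem B only for the pairs \eqref{pairs}.

\subsection{Method of proof}
The usual way to find $\ch L$ is to invert the matrix expressing Euler characters through irreducible characters. This inversion produces signs, and we avoid it. The restriction of Euler characters is given by a transfer matrix, which we factor into local moves. The columns of the decomposition matrix are vectors attached to arc diagrams, and each move sends such a vector to a non-negative multiple of another one. The matrix of the transfer operator in these vectors is the branching matrix of the simple modules.

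The decomposition matrices are quoted from \cite{B1,MS,GS2,B2,CK,BDEA}. The local moves are familiar from the action of translation functors on projective modules \cite{BS,GS2,BDEA}. Dotted arcs appear in \cite{ES}, and arc diagrams for $\fp(n)$ in \cite{Ne}. Superposing two families of paths and recording the resulting matching is the idea behind the Temperley--Lieb immanants of B.~Rhoades and M.~Skandera \cite{RS}; see also \cite{NP}. The bound in Theorem B adapts the argument of I.~Gelfand and D.~Kazhdan \cite{GK}.

\subsection{Structure of the article}
Section \ref{secdiag} contains the diagram calculus and Section \ref{seceuler} the background on Euler characters. Theorems A, C and B are proven in Sections \ref{secbranch}, \ref{secchar} and \ref{secone} respectively. Sections \ref{secq} and \ref{secp} deal with $\fq(n)$ and $\fp(n)$.

\subsection{Index of definitions and notation}
All modules are finite-dimensional modules over the corresponding connected supergroup; for $\fq(n)$ we also allow half-integral weights. The remaining simple finite-dimensional modules are typical or are twists of these by one-dimensional modules. Simple modules are taken up to parity change, and $\Hom$ includes odd maps. We set $\N=\{0,1,\dots\}$.

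\begin{center}
\begin{tabular}{ll}
state, core, $\la\mu|v\ra$, $E_{ab}$, $E^{(2)}_{ab}$ & \ref{states}\\
$\GR$, $\GL$, $\Gamma^\flat$, $\iota$, $S$, $S^*$ & \ref{sweeps}\\
arc diagram, ray, dot & \ref{arcs}\\
$[v:c]$ & \ref{indep}\\
label, $\cE(\mu,s)$ & \ref{euler}\\
$D(L)$, $s(L)$, $v_L$ & \ref{DL}\\
$T$ & \ref{defT}\\
$|L|$, pattern & \ref{pattern}
\end{tabular}
\end{center}

\section{States, arc diagrams and moves}\label{secdiag}

\subsection{States}\label{states}
Fix a set of positions $I$ equal to $\Z$, $\N$, $1+\N$ or $\frac12+\N$. A \emph{state} is a pair $\mu=(A,B)$ of finite subsets of $I$. We draw $>$ at $A\setminus B$, $<$ at $B\setminus A$, $\times$ at $A\cap B$ and $\circ$ elsewhere. The positions of $\times$ and $\circ$ are \emph{free}. The \emph{core} of $\mu$ records the symbols $>$ and $<$ only. For a linear combination $v$ of states, $\la\mu|v\ra$ is the coefficient of $\mu$.

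Place red particles at $A$ and blue particles at $I\setminus B$. For adjacent positions $a,b$, let $\mathsf R_{ab}$ move the red particle from $a$ to $b$. It gives zero if $a$ has no red particle or $b$ already has one. Define $\mathsf B_{ab}$ in the same way for the blue particles. The \emph{moves} are
$$E_{ab}:=\mathsf R_{ab}+\mathsf B_{ab},\qquad E^{(2)}_{ab}:=\mathsf R_{ab}\mathsf B_{ab}.$$
Equip $U:=\mathbb C\circ\oplus\,\mathbb C\times$ with the symmetric form $(\circ|\times)=1$, $(\circ|\circ)=(\times|\times)=0$. Write the symbols at $a,b$ in this order and let $p,q\in\{\circ,\times\}$. The move $E_{ab}$ acts by
\begin{equation}\label{table}
\begin{aligned}
(p,<)&\mapsto(<,p), & (>,<)&\mapsto(\circ,\times)+(\times,\circ),\\
(>,p)&\mapsto(p,>), & (p,q)&\mapsto (p|q)\,(<,>),
\end{aligned}
\end{equation}
and $E^{(2)}_{ab}$ acts by $(>,<)\mapsto(<,>)$. All other pairs are sent to zero.

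\subsection{Sweeps}\label{sweeps}
Take a large $N\in I$ and work in the window $I\cap[-N,N]$. Put
$$G_{ab}(x):=(1+x\mathsf R_{ab})(1+x\mathsf B_{ab})=1+xE_{ab}+x^2E^{(2)}_{ab}.$$
We use three products over all pairs $a,a+1$ in the window:
\begin{itemize}
\item $\GR(x)$ applies the $G_{a,a+1}(x)$ in increasing order of $a$;
\item $\GL(x)$ applies the $G_{a+1,a}(x)$ in decreasing order of $a$;
\item $\Gamma^\flat(x)$ applies the $G_{a+1,a}(x)$ in increasing order of $a$.
\end{itemize}
We omit $x$ if $x=1$. The operators $\GR$ and $\GL$ are transposed to each other in the basis of states. The operator $\iota$ adds $N$ to $A$, and gives zero if $N\in A$.

Let $S$ and $S^*$ be the right and left shift matrices of the window. The factor $1+x\mathsf R_{ab}$ acts on the sets $A$ as an exterior power of an elementary matrix. No signs occur, since $a,b$ are adjacent. The same holds for $1+x\mathsf B_{ab}$ acting on the sets $B$. Multiplying the elementary matrices, we see that the coefficient of $(A,B)$ in the image of $(A',B')$ is a product of minors $\det K_{A,A'}\det K'_{B,B'}$, where
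\begin{equation}\label{minors}
\begin{array}{c|ccc}
 & \GR(x)&\GL(x)&\Gamma^\flat(x)\\ \hline
K&(1-xS)^{-1}&(1-xS^*)^{-1}&1+xS^*\\
K'&1+xS^*&1+xS&(1-xS)^{-1}.
\end{array}
\end{equation}
In particular, list the elements of each set in decreasing order and let $\mu,\mu'$ lie inside the window. Then $\la\mu|\GR\mu'\ra$ and $\la\mu|\GL\iota\mu'\ra$ are $0$ or $1$, and
\begin{equation}\label{interlace}
\begin{aligned}
\la\mu|\GR\mu'\ra=1&\iff a_1\geq a'_1>a_2\geq a_2'>\cdots,\quad b'_j-b_j\in\{0,1\},\\
\la\mu|\GL\iota\mu'\ra=1&\iff a_1>a'_1\geq a_2>a_2'\geq\cdots,\quad b_j-b'_j\in\{0,1\}.
\end{aligned}
\end{equation}

\subsection{Arc diagrams}\label{arcs}
An \emph{arc diagram} consists of a core, finitely many arcs joining pairs of free positions, and a vertical \emph{ray} at every other free position. Arcs and rays do not intersect. If $I=\N$, an arc may carry a \emph{dot}, provided that it lies under no other arc and has no ray to its left.

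We identify an arc diagram with a linear combination of states with the same core. It is the tensor product over the strands of
$$\circ\ \text{ (ray)},\qquad \circ\otimes\times+\times\otimes\circ\ \text{ (undotted arc)},\qquad \circ\otimes\times-\times\otimes\circ\ \text{ (dotted arc)}.$$

\subsubsection{}\label{moves}
\begin{stat}{Lemma}
A move at $a,b$ sends an arc diagram to $0$, $1$ or $2$ times an arc diagram. Unless it vanishes by \eqref{table}, it acts as follows.
\begin{enumerate}
\item If exactly one of $a,b$ is free, the end of the strand changes places with the core symbol.
\item On $(>,<)$ the move $E_{ab}$ creates an undotted arc, and $E_{ab}^{(2)}$ interchanges the two symbols.
\item If $a,b$ are free, their strands are joined and $(<,>)$ is written at $a,b$. Two dots on a strand cancel, and a dot on a ray is erased. A closed loop is erased and gives the factor $2$ if it is undotted and $0$ if it is dotted. Joining two rays gives $0$.
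\end{enumerate}
\end{stat}
\begin{proof}
The first two rules are contained in \eqref{table}. The tensor of an undotted arc is dual to the form on $U$, and $(\circ|\circ)=0$. This gives the third rule in the absence of dots.

A dot is the involution $\theta:\circ\mapsto\circ$, $\times\mapsto-\times$, applied at the left end of the arc. It has trace zero, so a dotted loop gives $0$. It is skew-adjoint, so sliding it past a turning point of a strand gives $-1$. When two different arcs are joined, each dot reaches the left end of the new arc after zero or two turning points. Indeed, either the arcs lie side by side, or they are nested and only the outer one can be dotted. Hence no sign appears. A dotted arc can only be joined to a ray on its right, and then $\theta$ is applied to $\circ$. In all cases the remaining dots lie on outermost arcs to the left of all rays.
\end{proof}

\subsubsection{}\label{indep}
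\begin{stat}{Lemma}
The arc diagrams are linearly independent.
\end{stat}
\begin{proof}
We may fix the core, the number of arcs and a finite interval containing all arcs. Along the free positions use alternately the bases $(p,q)=(\circ+\times,\circ-\times)$ and $(p,q)=(\circ-\times,\circ+\times)$ of $U$. The two ends of an arc receive different bases. Up to scalars, an undotted arc becomes $pq-qp$, a dotted arc becomes $pp-qq$, and a ray becomes $p+q$.

Thus the lexicographically first word of a diagram has $q$ exactly at the right ends of the undotted arcs. This word determines the undotted arcs, by matching brackets. The number of dotted arcs is then known, and they join the first remaining free positions in consecutive pairs. So different diagrams have different first words.
\end{proof}

We write $[v:c]$ for the coefficient of $c$ in a linear combination $v$ of arc diagrams. The operator $\iota$ replaces a ray at $N$ by $>$ and kills a diagram with $>$ at $N$. These are the only cases which will occur.

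\section{Euler characters for $\fgl(m|n)$ and $\osp(M|2n)$}\label{seceuler}
We take $I=\Z$ for $\fgl(m|n)$. For $\osp(M|2n)$ we take $I=\N$ and $m:=\lfloor M/2\rfloor$. All states have $|A|=m$, $|B|=n$. We use the bases of simple roots and the weight diagrams of \cite{GS2,GH}. As in \cite{GH}, for odd $M$ the coordinate $a+\frac12$ of $\lambda+\rho$ is drawn at the position $a$. Set $x_i:=e^{\varepsilon_i}$, $y_j:=e^{\delta_j}$.

\subsection{Labels}\label{euler}
The Euler characters of line bundles on the flag supervariety are indexed by \emph{labels} $(\mu,s)$, where $\mu$ is a state and $s$ is a sign. For $\fgl(m|n)$ and odd $M$, every state is called \emph{admissible} and $s=+$.

For $\fgl(m|n)$ take $\rho=\sum(m+1-i)\varepsilon_i-\sum j\delta_j$. A dominant weight $\lambda$ corresponds to the state whose sets $A$ and $-B$ consist of the $\varepsilon$- and $\delta$-coordinates of $\lambda+\rho$. Then $\cE(\mu,+)$ is the character of the Kac module, that is $\prod_{i,j}(1+y_j/x_i)\ch L_{\fg_0}(\lambda)$.

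For $\osp(M|2n)$ put $u(x):=x+x^{-1}$ and
$$\beta_a(x):=\sum_{|k|\leq a}x^k,\qquad \gamma_a(x):=\frac{x^a-x^{-a}}{x-x^{-1}},\qquad d_a(x):=x^a+x^{-a}\ \ (a>0),\quad d_0:=1.$$
For each of these families $\phi$ set $\phi_A:=\det(\phi_{a_i}(x_j))/\prod_{i<j}(u(x_i)-u(x_j))$. Let $\Omega:=\prod_{i,j}(u(x_i)+u(y_j))$. For odd $M$ one has
$$\cE(\mu,+)=\Omega\,\beta_A(x)\beta_B(y).$$
For even $M$ a state is \emph{admissible} if $0\notin B$, and for such a state
$$\cE(\mu,s)=\Omega\,\chi^s_A(x)\gamma_B(y).$$
Here $\chi_A^s$ is an irreducible character of $SO(2m)$. If $0\in A$ or $m=0$, then $s=+$ and $\chi^+_A=d_A$. Otherwise both signs occur, and
$$\chi_A^{\pm}=\tfrac12(d_A\pm\tilde\gamma_A),\qquad \tilde\gamma_A:=\gamma_A\prod_i(x_i-x_i^{-1}).$$
The characters $\cE(\mu,s)$ are linearly independent.

\subsection{The diagrams of a simple module}\label{DL}
Take the weight diagram of $L$ and keep its core. Going from right to left, join each $\times$ by an undotted arc to the nearest unused $\circ$ on its right. In the $\osp$-case skip the symbols $\times$ at the position $0$. If there are $k$ of them, join the first $2k$ unused free positions in consecutive pairs by dotted arcs. Here $0$ counts as free if it has no core symbol. An arc starting at $0$ is treated separately:
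\begin{itemize}
\item for odd $M$ it is dotted if the weight diagram has the sign $(-)$, and undotted if it has the sign $(+)$;
\item for even $M$ we allow both choices, and denote the undotted and the dotted diagram by $c_+$ and $c_-$.
\end{itemize}
Put rays at the remaining free positions. This defines the set $D(L)$. We put $v_L:=\sum_{c\in D(L)}c$.

Suppose that $M>0$ is even and there is a ray at $0$. Then we call $L$ \emph{signed} and let $s(L)$ be the sign of its weight diagram, that is, the sign of the $\varepsilon_m$-coordinate of $\lambda+\rho$. The twist $L^\sigma$ by a reflection in $O(M)$ has the same arc diagram and the opposite sign. In all other cases $L$ is determined by any element of $D(L)$, and we set $s(L):=+$. Every arc diagram with the given $m,n$ occurs, except for those with $<$ at $0$ when $M$ is even.

\subsection{Decomposition numbers}
For a label $(\mu,s)$ put $a(L;\mu,s):=0$ if $L$ is signed and $s\neq s(L)$. Otherwise put $a(L;\mu,s):=\la\mu|c\ra$ with $c\in D(L)$. This does not depend on $c$, because $c_+-c_-$ involves only states with $\times$ at $0$. Let $P(L)$ be the projective cover of $L$.

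\subsubsection{}\label{known}
\begin{stat}{Theorem (\cite{B1,MS} for $\fgl$; \cite[Theorems 1--4]{GS2})}
$$\cE(\mu,s)=\sum_La(L;\mu,s)\ch L,\qquad \ch P(L)=\sum_{\mu,s}a(L;\mu,s)\,\cE(\mu,s).$$
\end{stat}

In \cite{GS2} the symbols $\times$ of the tail are moved to free positions and coloured. Their caps, and the cap at the zero position of a diagram with the sign $(-)$, are our dotted arcs. We also use that simple modules with different cores have different central characters \cite{GS1}.

The vector $v_L$ involves only admissible states, and for these
\begin{equation}\label{sumsigns}
\sum_s a(L;\mu,s)=\la\mu|v_L\ra.
\end{equation}

\subsubsection{}\label{compare}
\begin{stat}{Lemma}
Fix a core $\kappa$ and a sign $s$. Let $v$ be a linear combination of arc diagrams with core $\kappa$. Let $r_L$ be scalars, almost all zero, indexed by the simple modules with core $\kappa$. Assume that
$$\sum_Lr_L\,a(L;\mu,s)=\la\mu|v\ra$$
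for all labels $(\mu,s)$ with core $\kappa$. Then $r_L=\sum_{c\in D(L)}[v:c]$ whenever $s(L)=s$.
\end{stat}
\begin{proof}
We may assume that $s(L)=s$ for some $L$ with core $\kappa$. Then $(\mu,s)$ is a label for every admissible $\mu$ with this core. Project onto the span of the admissible states. A diagram in $D(L)$ goes to $v_L/|D(L)|$, and a diagram lying in no $D(L)$ goes to zero. By Lemma \ref{indep}, the vectors $v_L$ are linearly independent as $L$ runs over the modules which are unsigned or have sign $s$. It remains to compare coefficients.
\end{proof}

\subsubsection{}\label{finite}
\begin{stat}{Lemma}
Let $L'$ be a simple module over $\fgl(k|n)\subset\fgl(m|n)$ or $\osp(k|2n)\subset\osp(M|2n)$. Only finitely many $L$ with a given core satisfy $[\Res L:L']\neq0$.
\end{stat}
\begin{proof}
Such an $L$ has a simple $\fg_0$-submodule $Y$ whose $\fgl(n)$-type (resp.\ $\mathfrak{sp}(2n)$-type) occurs in $L'$. As a $\fg_0$-module, $L$ is a quotient of $\Lambda\fg_1\otimes Y$. So the $\delta$-coordinates of its highest weight are bounded in terms of $L'$. This bounds the positions of the symbols $\times$.
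\end{proof}

\section{The branching law}\label{secbranch}

\subsection{The operator $T$}\label{defT}
For the pairs \eqref{pairs} set
$$T:=\begin{cases}\GL\iota&\text{for $\fg=\fgl(m|n)$ and $\fg=\osp(2m|2n)$},\\ \GR&\text{for $\fg=\osp(2m+1|2n)$.}\end{cases}$$
In all statements $N$ is sufficiently large for the modules in question.

The cores of $c'$ and $c$ determine how many particles pass between any two adjacent positions. Therefore at most one sequence of moves contributes to $[Tc':c]$. By Lemma \ref{moves}, this coefficient is $0$ or $2^\ell$, where $\ell$ is the number of closed loops.

\subsection{}\label{resE}
\begin{stat}{Proposition}
$\Res\cE(\mu,s)=\sum_{\mu',s'}\la\mu|T\mu'\ra\,\cE(\mu',s')$, where the sum is over the labels for $\fg'$.
\end{stat}
\begin{proof}
The conditions on $A,A'$ in \eqref{interlace} are the classical branching laws for
$$\mathfrak{so}(2m+1)\supset\mathfrak{so}(2m),\qquad \mathfrak{so}(2m)\supset\mathfrak{so}(2m-1),\qquad \fgl(m)\supset\fgl(m-1).$$
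In the last two cases the restriction is $x_1=1$. The conditions on $B,B'$ come respectively from the identities
$$\beta_b=\gamma_b+\gamma_{b+1}\quad(\gamma_0=0),\qquad (2+u)\gamma_b=\beta_b+\beta_{b-1},$$
and from Pieri's rule for the factor $\prod_j(1+y_j)$.
\end{proof}

\subsection{Proof of Theorem A}\label{proofA}
Fix $L'$ and a core $\kappa$, and put $r_L:=[\Res L:L']$. Take the coefficient of $\ch L'$ in Proposition \ref{resE}. By Theorem \ref{known} and \eqref{sumsigns},
\begin{equation}\label{key}
\sum_Lr_L\,a(L;\mu,s)=\la\mu|Tv_{L'}\ra
\end{equation}
for all labels with $\mu$ inside the window.

By Lemma \ref{finite}, the left-hand side is non-zero for only finitely many $\mu$ with core $\kappa$. A sweep $\GR$ or $\GL$ moves each element of $B'$ by at most one step. So the states with core $\kappa$ occurring in $Tv_{L'}$ lie in a finite set independent of $N$. Hence, for large $N$, \eqref{key} holds for all labels with core $\kappa$. Lemma \ref{compare} now gives the formula.

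If $|D(L')|=1$, the formula has at most one non-zero term. If $D(L')=\{c'_+,c'_-\}$, then $|D(L)|=1$ and both terms have the same number of loops. In either case the sum is zero or a power of $2$. \qed

\subsection{Examples}\label{exa}
We write diagrams starting from the position $0$. The symbols $(\,)$, $[\,]$ and $\circ$ stand for an undotted arc, a dotted arc and a ray. Final rays are omitted.

The $\osp(3|2)$-module ${<}{>}$ has dimension $12$. Its diagram arises from $(\,)$ with one loop, and from ${\circ}(\,)$ and ${>}{<}$ without loops. The diagram $[\,]$ gives zero. So the restriction to $\osp(2|2)$ contains the trivial module twice, two signed modules of dimension $3$, and the standard module.

The $\osp(4|4)$-module $L$ with highest weight $2\delta_1+2\varepsilon_1$ has atypicality two, and $D(L)=\{(\,)(\,),\ [\,](\,)\}$. Its restriction to $\osp(3|4)$ has the four factors
$$(\,){<},\qquad [\,]{<},\qquad {<}(\,),\qquad {<}{>}{<}.$$
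Accordingly $\dim L=105+25+49+240=419$.

\section{The character formula for $\osp(M|2n)$}\label{secchar}

\subsection{Patterns}\label{pattern}
A \emph{pattern} $P$ for $L$ consists of simple $\osp(k|2n)$-modules $L_k$, $0\leq k\leq M$, with $L_M=L$, and of diagrams
$$c'_{k-1}\in D(L_{k-1}),\quad c_k\in D(L_k)\qquad\text{with}\quad [Tc'_{k-1}:c_k]\neq0\qquad(1\leq k\leq M).$$
By \ref{DL}, this is just a sequence of arc diagrams and signs. Let $\ell(P)$ be the total number of loops, so that the product of the above coefficients is $2^{\ell(P)}$.

Let $|L_k|$ be the sum of the coordinates of the symbols $>$ minus the sum of the coordinates of the symbols $<$. Here the position $a$ has coordinate $a$ for even $k$ and $a+\frac12$ for odd $k$. For even $k$ and $c\in D(L_k)$, set $s(L_k,c):=-$ if $c$ has a dotted arc starting at $0$, and $s(L_k,c):=s(L_k)$ otherwise. The weight of $P$ is $x^{w(P)}=\prod_{i=1}^m x_i^{w_i}$, where
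\begin{equation}\label{weight}
w_i:=s(L_{2i})\,s(L_{2i-2},c'_{2i-2})\,\bigl(|L_{2i}|-2|L_{2i-1}|+|L_{2i-2}|\bigr).
\end{equation}

Theorem A already gives $\dim L=\sum_P2^{\ell(P)}\dim L_0$. To find the weights, we restrict from $\osp(2m|2n)$ to $\mathfrak{so}(2)\times\osp(2m-2|2n)$. Put $x:=x_1$ and
$$F(x):=x^{m-n-1-N}\,\GL(x)\,\iota\,\GR(x).$$

\subsection{}\label{twostep}
\begin{stat}{Proposition}
For a label $(\mu,s)$ of $\osp(2m|2n)$ one has
$$\cE(\mu,s)=\sum_{\mu',s'}\la\mu|F(x^{-ss'})\mu'\ra\,\cE(\mu',s'),$$
where the sum is over the labels of $\osp(2m-2|2n)$. For any state $\mu'$ with $0\in A'$, admissible or not, $\la\mu|F(x)\mu'\ra$ is invariant under $x\mapsto x^{-1}$.
\end{stat}
\begin{proof}
Put $\gamma^+_k:=\gamma_k(x)$ for $k>0$ and $\gamma_k^+:=0$ otherwise. Let $f(x)$ be the determinant whose rows are indexed by $a\in A$, whose first column is $(x^{-a})$, and whose other columns are $(-\gamma^+_{a-b})$ for $b\in A'$. Let $h$ be the $(B,B')$-minor of $u(x)+S+S^*$. We claim that
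\begin{equation}\label{fh}
\la\mu|F(x)\mu'\ra=f(x)\,h.
\end{equation}
By \eqref{minors}, the red factor of $\GL(x)\iota\GR(x)$ is the determinant with first column $(x^{N-a})$ and further entries
$$\sum_{k=\max(a,b)}^Nx^{2k-a-b}=\frac{x^{|a-b|}-x^{2N+2-a-b}}{1-x^2}.$$
Modulo the first column this entry equals $(x^{|a-b|}-x^{b-a})/(1-x^2)=-x^{-1}\gamma^+_{a-b}$. So the red factor is $x^{N-m+1}f(x)$. The blue factor is a minor of $(1+xS)(1+xS^*)$. Outside the row $0$ this matrix equals $x(u(x)+S+S^*)$. As $0\notin B$, the blue factor is $x^nh$. This proves \eqref{fh}.

The determinant $f(x^{-1})-f(x)$ has a zero row if $0\in A$. It has two proportional columns if $0\in A'$. In these cases $f(x)=f(x^{-1})$, which gives the second assertion.

Since $u\gamma_b=\gamma_{b-1}+\gamma_{b+1}$, the coefficient of $\gamma_{B'}(y)$ in $\gamma_B(y)\prod_j(u(x)+u(y_j))$ is $h$. It remains to show that the coefficient of $\chi^{s'}_{A'}$ in $\chi^s_A$ is $f(x^{-ss'})$. For $\phi=d$ and $\phi=\gamma$, the three-term recurrence gives
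$$\frac{\phi_a(x)-\phi_a(z)}{u(x)-u(z)}=\sum_{b\geq0}\gamma^+_{a-b}\,\phi_b(z).$$
In the numerator of $\phi_A$, subtract the first column from the others and use this identity. We obtain
$$d_A=\epsilon\sum_{A'}\bigl(f(x^{-1})+f(x)\bigr)d_{A'},\qquad \tilde\gamma_A=\sum_{A'}\bigl(f(x^{-1})-f(x)\bigr)\tilde\gamma_{A'},$$
where $\epsilon=\frac12$ if $0\in A$ and $\epsilon=1$ otherwise. If $0\in A\cup A'$, the required coefficient is therefore $f(x)=f(x^{-1})$. Otherwise it is
$$\tfrac12\bigl(f(x^{-1})+f(x)\bigr)+\tfrac{ss'}2\bigl(f(x^{-1})-f(x)\bigr)=f(x^{-ss'}).$$
This includes the case $m=1$, where $s'=+$ and $d_\emptyset=\tilde\gamma_\emptyset=1$.
\end{proof}

\subsection{Proof of Theorem C}
The algebras $\osp(2m+1|2n)$ and $\osp(2m|2n)$ have a common Cartan subalgebra. So Theorem A reduces the odd case to the even one. Let $M=2m>0$ and write $\ch L=\sum r_{L,L'}(x)\ch L'$, where $L'$ runs over the simple $\osp(2m-2|2n)$-modules.

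We claim that the coefficient of $\ch L'$ in $\cE(\mu,s)$ is
$$\sum_{c'\in D(L')}\bigl\la\mu\big|F\bigl(x^{-s\,s(L',c')}\bigr)c'\bigr\ra.$$
For $|D(L')|=1$ this is Proposition \ref{twostep} combined with Theorem \ref{known}. For $D(L')=\{c'_+,c'_-\}$ these results give
$$\tfrac12\bigl\la\mu\big|\bigl(F(x)+F(x^{-1})\bigr)(c'_++c'_-)\bigr\ra.$$
All states of $c'_+-c'_-$ have $0\in A'$. So $\la\mu|F(x)(c'_+-c'_-)\ra$ is invariant under $x\mapsto x^{-1}$, and the two expressions agree.

The argument of \ref{proofA}, applied to each power of $x$, now gives
\begin{equation}\label{rx}
r_{L,L'}(x)=\sum_{c\in D(L),\ c'\in D(L')}\bigl[F\bigl(x^{-s(L)s(L',c')}\bigr)c':c\bigr].
\end{equation}
Expand $\GR(x)c'$ in arc diagrams $c''$. Each $c''$ is the diagram of a simple $\osp(2m-1|2n)$-module $L''$. A step of a particle to the right increases $\sum_Aa-\sum_Bb$ by one, and a step to the left decreases it by one. Counting the steps, we get
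$$[F(x)c':c]=\sum_{c''}[Tc'':c]\,[Tc':c'']\;x^{2|L''|-|L|-|L'|}.$$
At $x=1$, Theorem A shows that the composition factors $L''$ of $\Res L$ already account for the whole sum \eqref{rx}. All terms are non-negative, so for large $N$ no other $c''$ contributes. Theorem C follows by induction on $m$. The numbering of the variables is irrelevant, since $\ch L$ is symmetric in $x_1,\dots,x_m$. \qed

\section{Multiplicity one}\label{secone}
Let $(\fg,\fg')$ be as in \eqref{pairs} and let $V'$ be the standard $\fg'$-module. In the $\fgl$-case let $\tau$ be the supertransposition. In the $\osp$-case fix an orthonormal basis of $V'_0$ and a diagonal matrix $\varrho\in O(M-1)$ with $\det\varrho=(-1)^{\lfloor M/2\rfloor}$, and set $\tau:=-\operatorname{Ad}\varrho$. In both cases $\tau$ is an anti-automorphism of $\fg$ preserving $\fg'$.

\subsection{}\label{tau}
\begin{stat}{Lemma}
The anti-automorphism $\tau$ acts trivially on $\mathcal U(\fg)/[\fg',\mathcal U(\fg)]$.
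\end{stat}
\begin{proof}
By symmetrization we may replace $\mathcal U(\fg)$ by $\operatorname{Sym}(\fg)$. In the $\fgl$-case write an element of $\fg$ as $\left(\begin{smallmatrix}t&\xi\\ v&X\end{smallmatrix}\right)$ with $X\in\fg'$. By Schur--Sergeev duality \cite{BR,S1}, the $\fg'$-invariant polynomials are spanned by complete contractions. So they are generated by $t$, $\operatorname{str}X^k$ and $\xi X^kv$. Each of these is fixed by $\tau$.

In the $\osp$-case $\fg=\Lambda^2V'\oplus V'$, and the action of $\fg'$ extends to $\fgl(V')$. By \cite[I.5, Example 7]{Mac}, $\operatorname{Sym}(\fg)$ is the sum of all Schur functors $S_\lambda(V')$, and $S_\lambda(V')$ lies in degree $\lambda_1+\lambda_3+\cdots$. By \cite{BR,S1}, $S_\lambda(V')$ is zero or simple with highest weight $(\lambda_1,\dots,\lambda_{M-1}|\nu)$, where $\nu$ is conjugate to $(\lambda_M,\lambda_{M+1},\dots)$.

Complete the basis of $V'_0$ by $n$ consecutive symplectic pairs in $V'_1$. Let $\mathfrak b$ be the corresponding upper triangular subalgebra. Then $\fgl(V')=\fg'+\mathfrak b$. Hence the $\fg'$-coinvariants of $S_\lambda(V')$ are spanned by the image of the highest weight vector.

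Suppose that this image is non-zero. It is fixed by the diagonal matrices in $SO(M-1)\times Sp(2n)$. So $\lambda_1,\dots,\lambda_{M-1}$ have a common parity $e$, and $\nu_{2j-1}=\nu_{2j}$ for all $j$. The latter means that $\lambda_i$ is even for $i\geq M$. The degree is thus congruent to $e\lfloor M/2\rfloor$ modulo $2$, and $\tau$ acts by $(-1)^{e\lfloor M/2\rfloor}(\det\varrho)^e=1$.
\end{proof}

\subsection{}\label{resP}
\begin{stat}{Lemma}
$\dim\Hom_{\fg'}(P(L),L')=\sum_{c\in D(L),\,c'\in D(L')}[T^tc:c']$.
\end{stat}
\begin{proof}
The operator $T^t$ is $\GL$ or $\iota^t\GR$. Here $\iota^t$ replaces $>$ at $N$ by a ray and kills a diagram with a ray at $N$. So $T^tc$ is computed by Lemma \ref{moves}.

By the PBW theorem, a $\fg$-module induced from $\fg_0$ is filtered by $\fg'$-modules induced from $\fg'_0$. Hence $\Res P(L)$ is projective. Theorem \ref{known}, \eqref{sumsigns} and Proposition \ref{resE} give
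$$\ch\Res P(L)=\sum_{\mu',s'}\la\mu'|T^tv_L\ra\,\cE(\mu',s')=\sum_{L'}\sum_{c'\in D(L')}[T^tv_L:c']\ch P(L').$$
The characters $\ch P(L')$ are linearly independent by Theorem \ref{known} and Lemma \ref{compare}. The assertion follows.
\end{proof}

\subsection{Proof of Theorem B}

\subsubsection{The bound}
Let $\mathfrak a:=\fg\oplus\fg'$, let $\mathfrak d\subset\mathfrak a$ be the diagonal copy of $\fg'$, and put $Y:=L^*\otimes L'$. This is a simple $\mathfrak a$-module whose endomorphisms are scalars. One has
$$Y^{\mathfrak d}=\Hom_{\fg'}(L,L'),\qquad (Y^*)^{\mathfrak d}=\Hom_{\fg'}(L',L).$$
Comparing characters, we see that up to parity $Y^*$ is a twist of $Y$ by an automorphism preserving $\mathfrak d$. This automorphism is $-\tau$ in the $\fgl$-case. In the $\osp$-case it is the identity or a reflection in $O(M-1)$. So the two spaces have the same dimension.

Assume that they are non-zero, and fix a homogeneous $0\neq\varphi\in(Y^*)^{\mathfrak d}$. Let $0\neq v\in Y^{\mathfrak d}$ be homogeneous. Put $\mathcal U:=\mathcal U(\mathfrak a)=\mathcal U(\fg)\,\mathcal U(\mathfrak d)$. The functional $z\mapsto\varphi(zv)$ factors through $\mathcal U/(\mathfrak d\,\mathcal U+\mathcal U\mathfrak d)$, which is a quotient of $\mathcal U(\fg)/[\fg',\mathcal U(\fg)]$. By Lemma \ref{tau},
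$$\varphi(zz'v)=\pm\varphi(\tau(z')\tau(z)v)\qquad\text{for homogeneous }z,z'\in\mathcal U.$$
Since $Y$ is simple, this shows that $\tau(z)v=0$ if and only if $\varphi\circ z=0$. Thus the annihilator of $v$ does not depend on $v$. Any two such vectors are then related by an endomorphism of $Y$, so they are proportional.

\subsubsection{The criterion}
If $\Hom_{\fg'}(L,L')\neq0$, then $[\Res L:L']\neq0$ and $\Hom_{\fg'}(P(L),L')\neq0$. By Lemma \ref{resP} these are the two conditions of the theorem. Conversely, assume that both hold.

Let $\fg=\fgl(m|n)$ or let $M$ be even. Some composition factor $L_1$ of $P(L)$ has a non-zero $\fg'$-map to $L'$. It has the same core as $L$. Here $D(L')=\{c'\}$, and $Tc'$ contains at most one diagram with this core. By Theorem A, $L_1$ is $L$ or $L^\sigma$. The reflection defining $\sigma$ can be chosen to centralize $\fg'$. Hence $\Hom_{\fg'}(L,L')\neq0$.

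Let $M$ be odd. Decomposing by central characters, we find a simple quotient $L'_1$ of $\Res L$ with the same core as $L'$. Here $D(L)=\{c\}$, and $T^tc$ contains at most one diagram with this core. By Lemma \ref{resP}, $L'_1$ is $L'$ or $(L')^\sigma$. The automorphism $\sigma$ of $\fg'$ is induced by an element of $SO(M)$, so it preserves $\Res L$. Hence again $\Hom_{\fg'}(L,L')\neq0$. \qed

\subsubsection{Example}
In the first example of \ref{exa}, the operator $T^t$ sends ${<}{>}$ to the sum of ${<}{>}$, $(\,)$ and ${>}{<}$. The first diagram does not belong to a simple $\osp(2|2)$-module. So the socle of the restriction is the sum of the trivial and the standard module.

\section{The queer superalgebra $\fq(n)$}\label{secq}

\subsection{Diagrams with legs}
A dominant weight is a sequence $\lambda_1\geq\dots\geq\lambda_n$ in $\Z$ or in $\frac12+\Z$ in which only zero may be repeated. We take $I=1+\N$ or $I=\frac12+\N$ respectively. We identify $\lambda$ with the state in which $A$ is the set of positive entries and $-B$ is the set of negative entries. Let $z(\lambda)$ be the number of zeros. Put
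$$|\lambda|:=\sum\lambda_i,\qquad h(\lambda):=\lceil (n-z(\lambda))/2\rceil,\qquad \Lambda_\lambda:=2^{-h(\lambda)}\ch L(\lambda).$$

Draw undotted arcs from the symbols $\times$ as in \ref{DL}. Join the first $z(\lambda)$ unused free positions to a wall on the left; these strands are \emph{legs}. Put rays at the other free positions. This is the diagram $c(\lambda)$. We view it as a vector as in \ref{arcs}. The $j$-th leg from the right contributes $\circ$ for odd $j$ and $\circ+\times$ for even $j$.

Let $P_\mu$ be the Hall--Littlewood Laurent polynomial at $t=-1$:
$$P_\mu=\sum_{w\in S_n/\operatorname{Stab}\mu}w\Bigl(x^\mu\prod_{\mu_i>\mu_j}\frac{x_i+x_j}{x_i-x_j}\Bigr).$$
The Euler character of $\mu$ is $2^{h(\mu)}P_\mu$. In our normalization, the Main Theorem of \cite{B2} and its half-integral version \cite{CK} state that
\begin{equation}\label{brundan}
P_\mu=\sum_\lambda\la\mu|c(\lambda)\ra\,\Lambda_\lambda.
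\end{equation}

Lemma \ref{moves} extends to these diagrams. A leg joined to an arc remains a leg. Two adjacent legs which are joined disappear with the factor $(\circ|\circ+\times)=1$. Only the rightmost leg can meet a ray, and this gives $(\circ|\circ)=0$.

\subsection{Moves at the wall}
Let $\mathsf R_0$ and $\mathsf B_0$ remove the red and the blue particle from the first position. In the integral case define $X$ on a state with $z$ zeros by
$$X:=\mathsf R_0\ \text{ for even }z,\qquad X:=\mathsf R_0+\mathsf B_0\ \text{ for odd }z.$$
All states of $c(\lambda)$ have $z\equiv z(\lambda)\bmod 2$. Let $w\in U$ be the vector of the $(z+1)$-th leg. At the first position, $X$ sends $>$ to $w$ and sends $p\in U$ to $(w|p)\,{<}$. Thus $X$ replaces $>$ by a new leg, or joins the strand at the first position to the wall. In the latter case an arc becomes a leg, a leg disappears, and a ray gives zero. The move $\mathsf R_0\mathsf B_0$ replaces $>$ by $<$. Set
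$$T:=\Gamma^\flat\,W\,\GL\iota,\qquad W:=\begin{cases}1+2X+2\mathsf R_0\mathsf B_0&\text{for integral weights},\\ 1+2\mathsf R_0\mathsf B_0&\text{for half-integral weights}.\end{cases}$$
Then $[Tc':c]$ is a sum of powers of $2$, one for each sequence of moves from $c'$ to $c$.

\subsection{}\label{thmq}
\begin{stat}{Theorem}
One has
$$\Lambda_\lambda(x_1,\dots,x_n)=\frac12\sum_{\lambda'}[Tc(\lambda'):c(\lambda)]\;x_n^{|\lambda|-|\lambda'|}\,\Lambda_{\lambda'}(x_1,\dots,x_{n-1}).$$
Consequently,
\begin{equation}\label{chq}
\ch L(\lambda)=2^{h(\lambda)-n}\sum\ \prod_{r=1}^n[Tc(\lambda^{r-1}):c(\lambda^r)]\;x_r^{|\lambda^r|-|\lambda^{r-1}|},
\end{equation}
where the sum is over the sequences of dominant $\fq(r)$-weights $\lambda^r$ with $\lambda^0=\emptyset$, $\lambda^n=\lambda$.
\end{stat}
\begin{proof}
By \cite[III.5]{Mac}, applied after adding a constant to all entries,
$$P_\mu=\sum_{\mu'}\psi_{\mu/\mu'}\,x_n^{|\mu|-|\mu'|}P_{\mu'}.$$
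Here $\psi_{\mu/\mu'}=0$ unless $\mu_1\geq\mu'_1\geq\mu_2\geq\cdots$. In the latter case $\psi_{\mu/\mu'}=\prod_j(1-(-1)^{m_j})$, where $m_j$ is the multiplicity of $j$ in $\mu'$, and $j$ runs over the values occurring once more in $\mu'$ than in $\mu$. This vanishes if $\mu'$ has a repeated non-zero entry. We claim that
\begin{equation}\label{psi}
2\psi_{\mu/\mu'}=\la\mu|T\mu'\ra.
\end{equation}

Consider $K:=(1+S^*)(1-S^*)^{-1}$ on an interval of the whole line. Its minor with columns $Y'$ and rows $Y$ counts the decompositions of a skew shape into a horizontal and a vertical strip. There are none if the shape contains a $2\times2$ square. Otherwise there are two choices for each connected component. So the minor is $2^{|Y'\setminus Y|}$ if $y'_1\geq y_1\geq y'_2\geq y_2\geq\cdots$, and is zero otherwise.

Let $S_+$ and $S_-$ be the left shifts on the positive and on the negative positions, and let $e_{ab}$ be the matrix units. For half-integral weights, $2\psi_{\mu/\mu'}$ is the minor of $K$ with columns $(N,\mu')$ and rows $\mu$. One has
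$$K=(1+S_+)(1-S_-)^{-1}\,(1+2e_{-\frac12,\frac12})\,(1-S_+)^{-1}(1+S_-).$$
By \eqref{minors} the three factors induce $\Gamma^\flat$, $W$ and $\GL$. This gives \eqref{psi}.

For integral weights, interlacing means that $(N,\mu')$ is moved leftwards to $\mu$ with at most one entry crossing each unit interval. Let $k,k'\in\{0,1\}$ be the numbers of entries crossing $[0,1]$ and $[-1,0]$. Then $2\psi_{\mu/\mu'}$ is a product of three factors, coming from the positive, the zero and the negative entries.

The zero factor is $1-(-1)^{z(\mu')}$ if $(k,k')=(0,1)$, and is $1$ otherwise. On $[0,N]$ and on $[-N,0]$ we have respectively
$$K=(1+S_+)(1+2e_{0,1})(1-S_+)^{-1},\qquad K=(1-S_-)^{-1}(1+2e_{-1,0})(1+S_-).$$
The positive factor is a minor of the first matrix, with the row $0$ included if $k=1$. So it is the red factor of $\Gamma^\flat(2\mathsf R_0)^k\GL\iota$. The negative factor, multiplied by $2^{k'}$, is a minor of the second matrix, with the column $0$ included if $k'=1$. So it is the blue factor of $\Gamma^\flat\mathsf B_0^{k'}\GL$. Summing over $k,k'$ we obtain $W$, and \eqref{psi} follows.

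Let $r_\lambda$ be the coefficient of $\Lambda_{\lambda'}$ in $\Lambda_\lambda|_{x_n=1}$. By \eqref{brundan} and \eqref{psi},
$$\sum_\lambda\bigl(2r_\lambda-[Tc(\lambda'):c(\lambda)]\bigr)\la\mu|c(\lambda)\ra=0$$
for all $\mu$ inside the window. The vector $c(\lambda)$ is the sum of $\lambda$ and of states $\mu$ with $\sum|\mu_i|>\sum|\lambda_i|$. By induction on $\sum|\lambda_i|$, the coefficient of $c(\lambda)$ vanishes whenever $\sum|\lambda_i|<N$. The power of $x_n$ is determined by homogeneity.
\end{proof}

\subsubsection{Example}
Take $\lambda=(2,0,-2)$, with a leg at $1$ and the arc $(2,3)$. Take $\lambda'=(1,-1)$, with the arc $(1,2)$. Three sequences of moves lead from $c(\lambda')$ to $c(\lambda)$. Each uses the term $2X$, and one of them closes a loop. So $\Lambda_{\lambda'}$ has the coefficient $\frac12(2+2+4)=4$ in $\Lambda_\lambda$.

\section{The periplectic superalgebra $\fp(n)$}\label{secp}

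\subsection{Diagrams}
We follow the conventions of \cite{BDEA}. A dominant weight is a sequence of integers $\lambda_1\leq\dots\leq\lambda_n$, with degree $|\lambda|=\sum\lambda_i$. Let $s_\lambda$ be the corresponding irreducible character of $\fgl(n)$. The simple module $L(\lambda)$ is the one whose component of lowest degree has character $s_\lambda$. The thin Kac module has character
$$\ch\nabla(\lambda)=s_\lambda\prod_{i<j}(1+x_ix_j).$$

In this section a state is a finite subset of $\Z$. We identify $\lambda$ with $A(\lambda):=\{\lambda_i+i-1\}$. Let $c(\lambda)$ be the arc diagram on $\Z$, without core symbols and dots, whose set of right ends is $A(\lambda)$.

The arcs cut out $n$ bounded regions. To each of them assign the set of those $i$ for which the interval $[i-1,i]$ lies on its boundary. This set consists of the right end of the enclosing arc and the left ends of the arcs immediately below it. We identify $c(\lambda)$ with the sum of all states obtained by choosing one element from each of these $n$ sets. These choices are the slides along solid arrows in \cite{BDEA}. Thus \cite[Theorem 6.3.3]{BDEA} states that
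\begin{equation}\label{thin}
[\nabla(\mu):L(\lambda)]=\la\mu|c(\lambda)\ra.
\end{equation}

Let $t_i$ kill a state containing $i$. Otherwise let it give the sum of the states obtained by moving an element $i-1$ or $i+1$ to $i$.

\subsubsection{}\label{TL}
\begin{stat}{Lemma}
The vector $t_ic$ is the diagram obtained from $c$ by joining the strands at $i-1,i$ and inserting a new arc $(i-1,i)$. It is zero if a loop is closed or two rays are joined.
\end{stat}
\begin{proof}
If $(i-1,i)$ is an arc of $c$, all states of $c$ contain $i$, so $t_ic=0$. If both strands are rays, no state contains $i\pm1$, and again $t_ic=0$.

Otherwise $i-1$ and $i+1$ belong to different regions, at least one of which is bounded. The operation merges these two regions, deletes $i$ from its region, and creates the new region $\{i\}$. Suppose that both regions are bounded. Then $t_i$ uses the element chosen in one of them and leaves an arbitrary element of the other. This gives each element of their union once. If only one region is bounded, its element is used up, and the merged region is unbounded. In both cases we obtain the vector of the new diagram.
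\end{proof}

This is the Temperley--Lieb action with loop value $0$ found in \cite{BDEA}. Let $\jmath$ shift a state one step to the right and add the element $-N$. On diagrams it shifts and adds the arc $(-N-1,-N)$. For $J\subset\Z\cap(-N,N]$, let $t_J$ apply the $t_i$, $i\in J$, in increasing order of $i$.

\subsection{}\label{thmp}
\begin{stat}{Theorem}
The coefficient of $x_n^k\ch L(\lambda')$ in $\ch L(\lambda)$ is the number of sets $J$ with $|J|=N+k$ and $t_J\jmath\,c(\lambda')=c(\lambda)$. Consequently,
\begin{equation}\label{chp}
\ch L(\lambda)=\sum\ \prod_{r=1}^n x_r^{|J_r|-N}.
\end{equation}
The sum is over the dominant weights $\emptyset=\lambda^0,\dots,\lambda^n=\lambda$ and the sets $J_r$ with $t_{J_r}\jmath\,c(\lambda^{r-1})=c(\lambda^r)$, where at each step $N$ is large for the two weights.
\end{stat}
\begin{proof}
Put $x:=x_n$ and $T(x):=\sum_Jx^{|J|-N}t_J\jmath$. View the states as the standard basis of the exterior algebra on vectors $v_a$, $a\in\Z$. Then $1+xt_i$ is induced by the linear map $v_{i\pm1}\mapsto v_{i\pm1}+xv_i$ which fixes the other $v_a$. Inside the window, the ordered product of these maps sends $v_{-N}$ to $(1-xS)^{-1}v_{-N}$. For $a>1-N$ it sends $v_a$ to
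$$xv_{a-1}+(1+x^2)\sum_{j\geq0}x^jv_{a+j}=(1-xS)^{-1}(1+xS^*)v_a.$$
Hence, for $\mu,\mu'$ far from the ends of the window,
$$\la\mu|T(x)\mu'\ra=\sum_\kappa x^{|\mu|-|\kappa|}\,x^{|\mu'|-|\kappa|},$$
where $\mu_i\leq\kappa_i\leq\mu_{i+1}$ and $\mu'_i-\kappa_i\in\{0,1\}$. By the branching law for $s_\mu$ and Pieri's rule for $\prod_{i<n}(1+xx_i)$, this is the coefficient of $\ch\nabla(\mu')$ in $\ch\nabla(\mu)$.

Fix $\lambda'$ and $k$. Let $\zeta_\lambda$ be the difference of the two numbers in the first assertion. By \eqref{thin} and Lemma \ref{TL},
$$\sum_\lambda\zeta_\lambda\la\mu|c(\lambda)\ra=0$$
for all such $\mu$. Both numbers vanish for $|\lambda|>|\lambda'|+k$. For the first this holds because $|\lambda|$ is the lowest degree in $L(\lambda)$. For the second it holds because $\jmath$ lowers the degree of a state by $N$, while each $t_i$ raises it by at most one.

The vector $c(\lambda)$ is the sum of $\lambda$ and of states of smaller degree. By \eqref{thin}, each state occurs in only finitely many $c(\lambda)$. So the equation for $\mu=\lambda$ expresses $\zeta_\lambda$ through finitely many values at weights of larger degree. Descending induction on the degree uses only finitely many equations, and gives $\zeta_\lambda=0$ for large $N$.

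Finally, a set $J$ with $t_J\jmath\,c(\lambda')=c(\lambda)$ contains every position of $(-N,N]$ far to the left of both diagrams, and none far to their right. Otherwise the result would be zero or would have an arc there. So only finitely many $k$ occur, and one $N$ serves for all of them. Iteration gives \eqref{chp}.
\end{proof}

\subsubsection{Example}
The standard $\fp(2)$-module has $A(\lambda)=\{-1,1\}$. Put $J_0:=\Z\cap(-N,-1]$. The weight $\lambda'=0$ admits the sets $J_0$ and $J_0\cup\{0,1\}$. Each of the weights $\lambda'=\pm1$ admits the set $J_0\cup\{1\}$. This gives $x_2^{-1}+x_2+x_1+x_1^{-1}$.

\begin{thebibliography}{BDEA}
\bibitem[BDEA]{BDEA} M.~Balagovi\'c, Z.~Daugherty, I.~Entova-Aizenbud, I.~Halacheva, J.~Hennig, M.~S.~Im, G.~Letzter, E.~Norton, V.~Serganova, C.~Stroppel, \emph{Translation functors and decomposition numbers for the periplectic Lie superalgebra $\fp(n)$}, Math. Res. Lett. 26 (2019).
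\bibitem[BR]{BR} A.~Berele, A.~Regev, \emph{Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras}, Adv. Math. 64 (1987).
\bibitem[B1]{B1} J.~Brundan, \emph{Kazhdan--Lusztig polynomials and character formulae for the Lie superalgebra $\fgl(m|n)$}, J. Amer. Math. Soc. 16 (2003).
\bibitem[B2]{B2} J.~Brundan, \emph{Kazhdan--Lusztig polynomials and character formulae for the Lie superalgebra $\fq(n)$}, Adv. Math. 182 (2004).
\bibitem[BS]{BS} J.~Brundan, C.~Stroppel, \emph{Highest weight categories arising from Khovanov's diagram algebra IV}, J. Eur. Math. Soc. 14 (2012).
\bibitem[CK]{CK} S.-J.~Cheng, J.-H.~Kwon, \emph{Finite-dimensional half-integer weight modules over queer Lie superalgebras}, Comm. Math. Phys. 346 (2016).
\bibitem[ES]{ES} M.~Ehrig, C.~Stroppel, \emph{On the category of finite-dimensional representations of $OSp(r|2n)$: Part I}, arXiv:1607.04034.
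\bibitem[FSZ]{FSZ} V.~Futorny, V.~Serganova, J.~Zhang, \emph{Gelfand--Tsetlin modules for $\fgl(m|n)$}, arXiv:2001.06112.
\bibitem[GK]{GK} I.~Gelfand, D.~Kazhdan, \emph{Representations of the group $GL(n,K)$ where $K$ is a local field}, in: Lie groups and their representations, Halsted, 1975.
\bibitem[GH]{GH} M.~Gorelik, Th.~Heidersdorf, \emph{Gruson--Serganova character formulas and the Duflo--Serganova cohomology functor}, arXiv:2104.12634.
\bibitem[GZ]{GZ} M.~Gould, Y.~Zhang, \emph{Unitary branching rules for the general linear Lie superalgebra}, arXiv:2410.04902.
\bibitem[GS1]{GS1} C.~Gruson, V.~Serganova, \emph{Cohomology of generalized supergrassmannians and character formulae for basic classical Lie superalgebras}, Proc. London Math. Soc. 101 (2010).
\bibitem[GS2]{GS2} C.~Gruson, V.~Serganova, \emph{Bernstein--Gel'fand--Gel'fand reciprocity and indecomposable projective modules for classical algebraic supergroups}, Mosc. Math. J. 13 (2013); arXiv:1111.6959.
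\bibitem[HK]{HK} B.-H.~Hwang, J.-H.~Kwon, \emph{Ribbon tiling and character formula for periplectic Lie superalgebras}, arXiv:2101.05642.
\bibitem[Ki]{Ki} R.~C.~King, \emph{Weight multiplicities for the classical groups}, Lecture Notes in Phys. 50, Springer, 1976.
\bibitem[Mac]{Mac} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford, 1995.
\bibitem[MS]{MS} I.~Musson, V.~Serganova, \emph{Combinatorics of character formulas for the Lie superalgebra $\fgl(m,n)$}, Transform. Groups 16 (2011).
\bibitem[Ne]{Ne} J.~Nehme, \emph{Khovanov algebras for the periplectic Lie superalgebras}, Int. Math. Res. Not. (2024).
\bibitem[NP]{NP} S.~Nguyen, P.~Pylyavskyy, \emph{Temperley--Lieb crystals}, arXiv:2402.18716.
\bibitem[PS]{PS} I.~Penkov, V.~Serganova, \emph{Characters of finite-dimensional irreducible $\fq(n)$-modules}, Lett. Math. Phys. 40 (1997).
\bibitem[RS]{RS} B.~Rhoades, M.~Skandera, \emph{Temperley--Lieb immanants}, Ann. Comb. 9 (2005).
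\bibitem[Se]{Se} V.~Serganova, \emph{Kazhdan--Lusztig polynomials and character formula for the Lie superalgebra $\fgl(m|n)$}, Selecta Math. 2 (1996).
\bibitem[S1]{S1} A.~N.~Sergeev, \emph{The tensor algebra of the identity representation as a module over the Lie superalgebras $\fgl(n,m)$ and $Q(n)$}, Math. USSR Sb. 51 (1985).
\bibitem[S2]{S2} A.~N.~Sergeev, \emph{On characters of irreducible modules for Lie superalgebra $\fq(n)$}, arXiv:2610.35050.
\bibitem[SV]{SV} N.~I.~Stoilova, J.~Van der Jeugt, \emph{Gel'fand--Zetlin basis and Clebsch--Gordan coefficients for covariant representations of the Lie superalgebra $\fgl(m|n)$}, arXiv:1004.2381.
\bibitem[SZ]{SZ} Y.~Su, R.~B.~Zhang, \emph{Character and dimension formulae for general linear superalgebra}, Adv. Math. 211 (2007).
\end{thebibliography}
\end{document}
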